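\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\zp{{\mathbb Z}/p{\mathbb Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title[Sets with doubling $K$ fill their convex hull]{Sets with doubling $K$
fill their convex hull after $O(K)$ additions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a finite subset of an abelian group with $|2S|\le K|S|$, and put
$h=3\lceil 2K\rceil+1$. We prove that, in the universal ambient group of $S$,
the sumset $mS$ contains every point of its convex hull that lies at depth at
least $h$, and that $(m+h)S-hS$ contains the whole hull. In particular a subset
of $\zp$, whatever its size, is either Freiman isomorphic to a set of integers
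or satisfies $hS-hS=\zp$. The linear dependence of $h$ on $K$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Freiman's theorem \cite{fre} says that a finite set $S$ of integers with
$$|2S|\le K|S|$$
occupies a positive proportion of a progression of bounded dimension. Here $mS$
is the set of sums of $m$ elements of $S$. To carry results of this kind to the
groups $\zp$ of prime order, one tries to show that $S$ is {\em rectifiable}.
This means that some bijection from $S$ to a set of integers preserves, in both
directions, the relations $a+b=c+d$. Sparse enough sets have this property
\cite{blr}, and the following quantitative form is known.

\begin{theorem}[Green and Ruzsa \cite{gr}]\label{thm:gr}
If $S\subset\zp$ satisfies $|2S|\le K|S|$ and $|S|\le (32K)^{-12K^2}p$, then $S$
is rectifiable.
\end{theorem}

Serra and Z\'emor \cite{sz} observed that the natural hypothesis is that a sumset
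of $S$ should leave enough room in the group, rather than that $S$ should be
sparse. They formulated the $(3k-4)$ conjecture in $\zp$ accordingly, and proved
it for $K<2+10^{-4}$ and large $p$. Later work on this conjecture, such as
\cite{cgg,gry,ls}, is also confined to $K<3$.

We take up the same question for an arbitrary doubling constant. How many times
must $S$ be added to itself before it fills the structure that contains it? In
$\zp$ our answer is as follows.

\begin{theorem}\label{thm:modp}
Let $p$ be a prime and let $S\subset\zp$ satisfy $|S|\ge2$ and $|2S|\le K|S|$.
Put $h=3\lceil 2K\rceil+1$. If $S$ is not rectifiable, then
$$hS-hS=\zp.$$
If every Freiman homomorphism from $S$ to $\Z$ is constant, then $hS=\zp$.
\end{theorem}

This is a special case of a theorem valid in all abelian groups. To state it we
must first place $S$ in the right group. The set $\{0,1,\ell\}$ has doubling at
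most $2$, yet about $\ell$ additions are needed to cover $[0,\ell]$. The reason is
that, for $\ell\ge3$, its sums of two elements behave like those of a triangle in
the plane.

So let $S$ be a finite nonempty subset of an abelian group $G$. Its {\em universal
ambient group} $U$ (see \cite{kl,tv}) is the abelian group with generators $[s]$,
$s\in S$, and relations
$$[s_1]+[s_2]=[s_3]+[s_4]\qquad\text{whenever}\quad s_1+s_2=s_3+s_4 .$$
There are homomorphisms $\psi:U\to G$ and $\deg:U\to\Z$ with $\psi[s]=s$ and
$\deg[s]=1$. The set $A=\{[s]:s\in S\}$ is a copy of $S$, with $|A|=|S|$ and
$|2A|=|2S|$. Write $D+1$ for the rank of $U$. The integer $D$ is the {\em Freiman
dimension} of $S$, and $D=0$ means that all Freiman homomorphisms $S\to\Z$ are
constant.

The natural map $\pi:U\to U\otimes\R\cong\R^{D+1}$ has a lattice as its image and
the finite torsion subgroup of $U$ as its kernel. Let $P$ be the convex hull of
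$\pi(A)$. It is a $D$-dimensional polytope in the hyperplane of degree $1$. For
$m\ge0$ define the {\em hull} of $mA$ to be
$$Q_m=\{u\in U:\ \pi(u)\in mP\}.$$
Thus $mA\subset Q_m$, and $Q_0$ is the torsion subgroup. Our main result reverses
this inclusion.

\begin{theorem}\label{thm:main}
Let $S$ be a finite nonempty subset of an abelian group with $|2S|\le K|S|$, and
put $h=3\lceil 2K\rceil+1$. Then $D<2K$ and the following hold.
\begin{itemize}
\item[(i)] For every $m\ge0$ we have $Q_m\subset (m+h)A-hA$.
\item[(ii)] For every $m\ge h$, the sumset $mA$ contains all $u\in U$ such that
$$\pi(u)-hP\subset (m-h)P .$$
\end{itemize}
\end{theorem}

The condition in (ii) says that $\pi(u)$ lies in $mP$, and that its distance to
each facet is at least $h$ times the width of $P$ in the corresponding direction.
This is what we mean by depth at least $h$.

The order of magnitude of $h$ cannot be lowered. If $S$ consists of $0$ and a
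basis of $(\Z/2\Z)^k$, then $D=0$ and $\lceil 2|2S|/|S|\rceil=k+1$. Covering the
group takes $k$ summands, while (ii) allows $3k+4$. At the end of the paper we
give examples in $\zp$.

Khovanskii \cite{kho} proved that iterated sumsets fill their hull beyond some
depth which depends on the set. The effective versions that we know of involve
the size of the hull; see \cite{gsw,lev}. For a set of integers with extreme
elements $0$ and $\ell$, for instance, Lev \cite{lev} obtains a depth of order
$\ell/|S|$. This can be exponential in $K$ even when $D=1$.
Theorem~\ref{thm:main} gives a linear bound.

\begin{corollary}\label{cor:int}
Let $S\subset\Z$ have Freiman dimension $1$, with $\min S=0$, $\max S=\ell$ and
$\gcd S=1$. With $K$ and $h$ as above, and $m\ge 2h$, the sumset $mS$ contains
every integer of $[h\ell,(m-h)\ell]$.
\end{corollary}

Theorem~\ref{thm:main} also contains a form of Freiman's theorem for arbitrary
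abelian groups, a theorem due to Green and Ruzsa \cite{gr2}. Call a {\em convex
coset progression} of dimension $D$ the sum of a finite subgroup and an affine
image of the set of lattice points of a convex body in $\R^D$.

\begin{corollary}\label{cor:freiman}
With $S$, $K$ and $h$ as in Theorem~\ref{thm:main}, there is a convex coset
progression $Q$ of dimension less than $2K$ such that
$$S\subset Q\subset (h+1)S-hS .$$
\end{corollary}

Both the dimension and the number of summands are optimal here up to constant
factors. The Pl\"unnecke--Ruzsa inequality $|iS-jS|\le K^{i+j}|S|$ (see \cite{tv})
turns these covering statements into bounds on size. It gives
$|Q|\le K^{12K+9}|S|$, to be compared with the bounds
$\exp(K\log^{O(1)}K)|S|$ obtained by analytic methods \cite{san}. It also lets one
replace $(32K)^{-12K^2}$ by $K^{-12K-8}$ in Theorem~\ref{thm:gr}. We do not claim
that these two by-products are optimal. Nor do our constants suffice to settle
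the conjecture of \cite{sz}, which asks for room in $2S$ only.

Our proof works with the vector space spanned by $A$ in the group algebra, in the
spirit of the linear addition theorems of \cite{hlx,bsz}. The definition of $U$
supplies quadratic relations between the elements of $A$. The determinant of these
relations, as in the proof of Nakayama's lemma, would give
Theorem~\ref{thm:main} with $h$ of order $|A|$. We show that small doubling allows
the $|A|$ variables to be replaced by about $4K$ linear combinations, at the cost
of a single multiplier of degree two. The determinant then has order $O(K)$.

Section 2 constructs these combinations and the relations between them. Section 3
proves Theorem~\ref{thm:main} when $D=0$, where one determinant suffices. Section 4
treats all dimensions and deduces the other statements above.

\section{Syzygies}

From now on $S$ satisfies the hypothesis of Theorem~\ref{thm:main}. We put
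$$n=|A|,\qquad w=\lceil 2K\rceil,\qquad\text{so that}\quad h=3w+1.$$
Let $R=\C[U]$ be the group algebra, with basis $x^u$, $u\in U$. Every homomorphism
$\chi:U\to\C^\times$ extends to an algebra homomorphism $R\to\C$. The trivial one
gives the sum of the coefficients, which we denote by $\eps$.

Let $V$ be the span of the $x^a$, $a\in A$, and let $M=V\cap\ker\eps$. For
subspaces $X,Y$ of $R$, write $XY$ for the span of the products of their elements.
Thus $V^j$ is spanned by the $x^u$ with $u\in jA$, and
\begin{equation}\label{eq:doubling}
\dim V=n,\qquad \dim V^2\le Kn .
\end{equation}
We write $X^{(k)}$ for the space of $k$-tuples of elements of $X$. For two tuples we
put $f\cdot y=\sum_j f_jy_j$, and we apply $\eps$ to tuples coordinatewise. If
$f\cdot y=0$ we call $y$ a {\em syzygy} of $f$. For subspaces $X,Y\subset V$ define
$$\rho(X,Y)=\max\{\dim (f\cdot Y^{(w)}):\ f\in X^{(w)}\}.$$
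The maximum is attained on a nonempty Zariski open subset of $X^{(w)}$.

The first lemma is a standard fact on spaces of matrices of bounded rank, which
goes back to Flanders \cite{fla}.

\begin{lemma}\label{lem:flanders}
Suppose that $f\in X^{(w)}$ attains $\rho(X,Y)$ and that $y\in Y^{(w)}$ is a syzygy
of $f$. Then $y_kX\subset f\cdot Y^{(w)}$ for every $k$.
\end{lemma}

\begin{proof}
Put $\rho=\rho(X,Y)$. Choose $y^1,\dots,y^\rho\in Y^{(w)}$ such that the
$f\cdot y^j$ form a basis of $f\cdot Y^{(w)}$. Suppose that $vy_k$ lies outside this
space for some $v\in X$. Let $f_t$ be obtained from $f$ by adding $tv$ to its
$k$-th coordinate. The elements
$$f_t\cdot y^1,\ \dots,\ f_t\cdot y^\rho,\ vy_k$$
are linearly independent for $t=0$, hence also for small $t\ne0$. Since
$f_t\cdot y=tvy_k$, they all lie in $f_t\cdot Y^{(w)}$. This contradicts the
definition of $\rho$.
\end{proof}

The next lemma is the only place where small doubling is used. Its proof counts
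rank increments along an ordering, as one does for Freiman's dimension lemma (see
\cite{tv}) and in rigidity theory \cite{vil}.

\begin{lemma}\label{lem:few}
There are $b',b''\in V$ with $\eps(b')=\eps(b'')=1$, and $f',f''\in M^{(w)}$, such
that
$$b=b'b''\qquad\text{and}\qquad g=(b''f',\,b'f'')\in R^{(2w)}$$
have the following properties.
\begin{itemize}
\item[(a)] There is a linear map $B:M\to V^{(2w)}$ with $g\cdot B(v)=bv$ for all
$v\in M$.
\item[(b)] There are syzygies $y^1,\dots,y^{w+1}\in V^{(2w)}$ of $g$ such that
$\eps(y^1),\dots,\eps(y^{w+1})$ are linearly independent.
\end{itemize}
\end{lemma}

\begin{proof}
No nonzero element of $R$ is killed by all homomorphisms $U\to\C^\times$. We can
therefore find $n$ of them, $\chi_1,\dots,\chi_n$, whose restrictions form a basis
of the dual of $V$. Let $e_1,\dots,e_n$ be the dual basis of $V$, and put
$$X_i=\langle e_1,\dots,e_i\rangle,\qquad Y_i=\langle e_i,\dots,e_n\rangle,\qquad
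X_0=Y_{n+1}=\{0\}.$$
Consider the nonnegative integers
\begin{align*}
\tau'_i&=\rho(X_{i-1},X_i)-\rho(X_{i-1},X_{i-1}),\\
\tau''_i&=\rho(Y_{i+1},Y_i)-\rho(Y_{i+1},Y_{i+1}).
\end{align*}
Since $\rho(X_{i-1},X_i)\le\rho(X_i,X_i)$, telescoping gives
$$\sum_{i=1}^n\tau'_i\le\rho(X_{n-1},X_n)\le\dim (X_{n-1}V)<\dim V^2 .$$
The last inequality holds because $\chi_n$ vanishes on $X_{n-1}V$ but not at
$e_n^2$. The same bound holds for $\sum_i\tau''_i$. By \eqref{eq:doubling} there is
an index $i$ with $\tau'_i+\tau''_i<2K$, hence with
\begin{equation}\label{eq:tau}
\tau'_i+\tau''_i\le w-1 .
\end{equation}
The automorphism $x^u\mapsto\chi_i(u)x^u$ of $R$ preserves $V$. After applying it
to $e_1,\dots,e_n$ we may assume that $\chi_i=\eps$. Then
$$M=X_{i-1}\oplus Y_{i+1}.$$

Choose $f'\in X_{i-1}^{(w)}$ attaining both $\rho(X_{i-1},X_i)$ and
$\rho(X_{i-1},X_{i-1})$. Its syzygies in $X_i^{(w)}$ form a space $Z'$ of dimension
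$wi-\rho(X_{i-1},X_i)$. Those killed by $\eps$ are the syzygies in
$X_{i-1}^{(w)}$, which form a space of dimension $w(i-1)-\rho(X_{i-1},X_{i-1})$.
Therefore
$$\dim\eps(Z')=w-\tau'_i\ge1 .$$
In particular some element of $Z'$ has a coordinate $b'$ with $\eps(b')=1$.
Lemma~\ref{lem:flanders} gives
$$b'X_{i-1}\subset f'\cdot V^{(w)} .$$
In the same way we obtain $f''\in Y_{i+1}^{(w)}$, a space $Z''\subset V^{(w)}$ of
syzygies of $f''$ with $\dim\eps(Z'')=w-\tau''_i$, and $b''\in V$ with
$\eps(b'')=1$ and
$$b''Y_{i+1}\subset f''\cdot V^{(w)} .$$
Multiply the first inclusion by $b''$ and the second by $b'$, and add. We get
$bM\subset g\cdot V^{(2w)}$, which proves (a).

Every element of $Z'\times Z''$ is a syzygy of $g$. By \eqref{eq:tau} the image of
this space under $\eps$ has dimension $2w-\tau'_i-\tau''_i\ge w+1$. This
proves (b).
\end{proof}

We keep $b$, $g$ and $B$ fixed for the rest of the proof. We also fix a monomial
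$e=x^{a_*}$ with $a_*\in A$.

The defining relations of $U$ will provide further syzygies of $g$. To count them,
let $\partial:R\to U\otimes\C$ be the linear map with $\partial x^u=\pi(u)$. It
satisfies
$$\partial(rr')=\eps(r)\,\partial r'+\eps(r')\,\partial r .$$
The space $\partial M$ is spanned by the vectors $\pi(a)-\pi(a')$ with $a,a'\in A$.
It is therefore the hyperplane of degree $0$, of dimension $D$. Define
$$\theta:\C^{2w}\to U\otimes\C,\qquad \theta(\lambda)=\partial(g\cdot\lambda).$$

\begin{lemma}\label{lem:syz}
The image of $\theta$ is $\partial M$, and $D\le w-1$. There are syzygies
$y^1,\dots,y^{2w-D}$ of $g$ such that the vectors $\eps(y^j)$ form a basis of
$\ker\theta$. The first $w+1$ of them have coordinates in $V$, and the other
$w-1-D$ have coordinates in $V^2$.
\end{lemma}

\begin{proof}
Write $\lambda=(\lambda',\lambda'')$ with $\lambda',\lambda''\in\C^w$. Since $\eps$
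vanishes on $f'$ and $f''$, the product rule gives
\begin{equation}\label{eq:theta}
\theta(\lambda)=\partial(f'\cdot\lambda'+f''\cdot\lambda''),\qquad\qquad
\partial(g\cdot y)=\theta(\eps(y))\quad\text{for } y\in R^{(2w)} .
\end{equation}
The first identity shows that $\theta$ takes its values in $\partial M$. The
second shows that
\begin{equation}\label{eq:thetaB}
\theta(\eps(B(v)))=\partial(bv)=\partial v\qquad\text{for } v\in M .
\end{equation}
So the image of $\theta$ is $\partial M$, and $\dim\ker\theta=2w-D$.

By \eqref{eq:theta} we have $\eps(y)\in\ker\theta$ for every syzygy $y$ of $g$.
Lemma~\ref{lem:few}(b) thus gives the first $w+1$ syzygies, and shows that
$w+1\le 2w-D$. To complete the basis, it is enough to show that every
$\lambda\in\ker\theta$ equals $\eps(y)$ for some syzygy $y$ with coordinates
in $V^2$.

Put $v=f'\cdot\lambda'+f''\cdot\lambda''$, so that $v\in V$ and $\partial v=0$. By
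the definition of $U$, the kernel of $\partial$ on $V$ is spanned by the elements
$x^{a_1}+x^{a_2}-x^{a_3}-x^{a_4}$ with $a_j\in A$ and $a_1+a_2=a_3+a_4$. For each of
them we have
$$e\,(x^{a_1}+x^{a_2}-x^{a_3}-x^{a_4})
=(x^{a_3}-e)(x^{a_4}-e)-(x^{a_1}-e)(x^{a_2}-e)\in M^2 .$$
Hence $ev=\sum_l v_lv'_l$ for some $v_l,v'_l\in M$. Let
$$y=(eb'\lambda',\,eb''\lambda'')-\sum_l v'_lB(v_l).$$
Its coordinates lie in $V^2$, and $\eps(y)=\lambda$. Finally,
$g\cdot y=bev-b\sum_l v_lv'_l=0$.
\end{proof}

Note that $D\le w-1<2K$, which is the first assertion of Theorem~\ref{thm:main}.

\section{The case $D=0$}

When $D=0$, the hull $Q_m$ consists of all the elements of degree $m$, and
Theorem~\ref{thm:main} follows from the next lemma. The general proof does not
depend on this section, but its main idea is easiest to see here.

\begin{lemma}\label{lem:zero}
If $D=0$ then $hA=Q_h$.
\end{lemma}

\begin{proof}
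The syzygies of Lemma~\ref{lem:syz} are the columns of a square matrix $N$ of order
$2w$, and $\eps(\det N)\ne0$. Put $F=b\det N$. Then $F\ne0$. Also $F\in V^h$,
because
$$2+(w+1)+2(w-1)=h .$$
Regard $g$ as a row vector. Multiplying $gN=0$ by the adjugate of $N$ gives
$(\det N)\,g=0$. Hence
$$Fv=(\det N)\,g\cdot B(v)=0\qquad\text{for all } v\in M .$$
In particular $x^aF=x^{a'}F$ for all $a,a'\in A$. The support of $F$ is therefore a
nonempty subset of $hA$ which is invariant under the group generated by $A-A$.
This group consists of all the elements of degree $0$, so the support is $Q_h$.
\end{proof}

\section{The general case}

\subsection{Overview}
When $D>0$, the matrix of syzygies has $D$ columns too few. Moreover, no nonzero
element of $R$ can be invariant under $A-A$. We shall construct instead a formal
series which is invariant under $A$, and which therefore has all of $U$ as its
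support.

In Subsection~\ref{subsec:det} we complete the matrix with one row, and with
columns attached to $D+1$ elements of $A$. This gives one determinant for each
simplex. In Subsection~\ref{subsec:U} we multiply these determinants by the
generating series of the cones over the simplices, and add them up. Cramer's rule
will show that the sum is invariant. The use of such series follows the work of
Brion \cite{bri} and Lawrence \cite{law} on lattice points in polytopes. The
results of the introduction are deduced in Subsection~\ref{subsec:S}.

\subsection{The determinants}\label{subsec:det}
Fix a basis of $U\otimes\R$, so that any $D+1$ vectors have a determinant.

\begin{lemma}\label{lem:F}
There are an alternating map $F:A^{D+1}\to V^h$ and a constant $c\neq0$ such that,
for all $a,a_0,\dots,a_D\in A$,
\begin{align}
(1-x^a)F(a_0,\dots,a_D)&=\sum_{j=0}^D(1-x^{a_j})
F(a_0,\dots,a_{j-1},a,a_{j+1},\dots,a_D),\label{eq:cramer}\\
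\eps(F(a_0,\dots,a_D))&=c\,\det(\pi(a_0),\dots,\pi(a_D)).\label{eq:mass}
\end{align}
\end{lemma}

\begin{proof}
Consider the columns of length $2w+1$ given by
$$C(a)=\binom{1}{B(x^a-e)}\quad(a\in A),\qquad\qquad
C^j=\binom{0}{y^j}\quad(1\le j\le 2w-D),$$
where the $y^j$ come from Lemma~\ref{lem:syz}. Define
$$F(a_0,\dots,a_D)=e^D\,b\,
\det\bigl(C(a_0),\dots,C(a_D),C^1,\dots,C^{2w-D}\bigr).$$
Expand along the first row. Each minor that occurs has $D+w+1$ columns with entries
in $V$, and $w-1-D$ columns with entries in $V^2$. So $F$ takes its values in
$V^h$, because
$$D+2+(D+w+1)+2(w-1-D)=h .$$

For any square matrix $N$ over a commutative ring, and any column $C$, Cramer's rule
reads
$$(\det N)\,C=\sum_j(\det N_{j\to C})\,N_j .$$
Here $N_j$ is the $j$-th column of $N$, and $N_{j\to C}$ is obtained by replacing
that column with $C$. Apply this to the matrix above and to $C=C(a)$. Then multiply
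on the left by the row $r=(b-be,\,-g)$, which satisfies
$$rC(a')=b(1-x^{a'})\quad\text{for all }a'\in A,\qquad\qquad rC^j=0 .$$
After a further multiplication by $e^D$ we obtain \eqref{eq:cramer}.

For \eqref{eq:mass}, define $\Theta:\C\oplus\C^{2w}\to U\otimes\C$ by
$\Theta(t,\lambda)=t\,\pi(a_*)+\theta(\lambda)$. The vector $\pi(a_*)$ has degree
$1$, and the image of $\theta$ is the hyperplane of degree $0$. So $\Theta$ is
onto, and the columns $\eps(C^j)$ form a basis of its kernel. By \eqref{eq:thetaB},
$$\Theta(\eps(C(a)))=\pi(a_*)+\partial(x^a-e)=\pi(a).$$
The determinant whose last $2w-D$ columns are the $\eps(C^j)$ therefore factors
through $\Theta$, and induces a nonzero alternating $(D+1)$-linear form on
$U\otimes\C$. Since $\eps(e^Db)=1$, this proves \eqref{eq:mass}.
\end{proof}

\subsection{Structure of $U$}\label{subsec:U}
Let $\Delta$ be the convex hull of $P\cup(-P)$. It is a centrally symmetric polytope
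of dimension $D+1$, hence the unit ball of a norm on $U\otimes\R$. For $u\in U$
write $\|u\|$ for the norm of $\pi(u)$. Note that $\|u\|\le m$ whenever
$\pi(u)\in mP$.

\begin{lemma}\label{lem:decomp}
Every $u\in U$ can be written as
$$u=z+u^+-u^-,\qquad z\in hA,\quad u^+\in\alpha A,\quad u^-\in\beta A,$$
where $\alpha,\beta$ are nonnegative integers with $\alpha+\beta=\|u-z\|$.
\end{lemma}

\begin{proof}
Triangulate the boundary of $\Delta$ without adding vertices. For each vertex $q$
choose $a_q\in A$ and $\eta_q=\pm1$ with $q=\eta_q\pi(a_q)$. Introduce the formal
series
$$E_q=\sum_{j\ge0}x^{ja_q}\quad\text{if }\eta_q=1,\qquad\qquad
E_q=-\sum_{j\ge1}x^{-ja_q}\quad\text{if }\eta_q=-1 .$$
In both cases $(1-x^{a_q})E_q=1$.

The vertices of a simplex $\sigma$ of the triangulation are linearly independent.
So the product $E_\sigma=\prod_{q\in\sigma}E_q$ is a well defined series indexed by
$U$, with $E_\emptyset=1$. Its nonzero coefficients all equal
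$\prod_{q\in\sigma}\eta_q$. They occur at elements
$\sum_{q\in\sigma}n_q\eta_qa_q$ with integers $n_q\ge0$. As $\sigma$ lies in the
boundary of $\Delta$, we have
\begin{equation}\label{eq:norm}
\Bigl\|\sum_{q\in\sigma}n_q\eta_qa_q\Bigr\|=\sum_{q\in\sigma}n_q .
\end{equation}
Series indexed by $U$ can be multiplied by elements of $R$, so we may define
$$\Phi=\sum_{\sigma=\{q_0,\dots,q_D\}}
\sgn\det(q_0,\dots,q_D)\;F(a_{q_0},\dots,a_{q_D})\,E_\sigma .$$
The sum is over the maximal simplices. Since $F$ is alternating, no term depends on
the ordering of its vertices. The values of $F$ are supported in $hA$, so by
\eqref{eq:norm} every element of the support of $\Phi$ has the required form. It
remains to prove that this support is $U$.

We first show that all the coefficients of $\Phi$ are equal. Let $a\in A$. By
\eqref{eq:cramer}, the product of $1-x^a$ with the term of $\sigma$ is the sum,
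over the vertices $q$ of $\sigma$, of
$$\sgn\det(q,q_1,\dots,q_D)\;F(a,a_{q_1},\dots,a_{q_D})\,E_\tau,\qquad
\tau=\sigma\setminus\{q\}=\{q_1,\dots,q_D\}.$$
Each such face $\tau$ belongs to exactly two maximal simplices, and their remaining
vertices lie on opposite sides of the linear hyperplane spanned by $\tau$. The two
contributions of $\tau$ therefore cancel, and $(1-x^a)\Phi=0$. Since $A$ generates
$U$, all the coefficients of $\Phi$ have a common value $\gamma$.

Suppose that $\gamma=0$. For a large integer $T$, let $\Phi_T\in R$ be obtained from
$\Phi$ by keeping in each $E_\sigma$ only the terms of norm at most $T$. The
coefficients of $\Phi_T$ are bounded independently of $T$. They vanish at norms
greater than $T+h$, and they agree with those of $\Phi$ at norms at most $T-h$.
Thus $\Phi_T$ is supported on the elements with $T-h<\|u\|\le T+h$. There are
$O(T^D)$ of these, because $\pi$ has finite kernel and its image is a lattice. Hence
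$\eps(\Phi_T)=O(T^D)$.

On the other hand, each truncated $E_\sigma$ has $T^{D+1}/(D+1)!+O(T^D)$ terms. By
\eqref{eq:mass},
$$\eps(F(a_{q_0},\dots,a_{q_D}))\prod_{j=0}^D\eta_{q_j}=c\,\det(q_0,\dots,q_D).$$
Therefore
$$\eps(\Phi_T)=\frac{c\,T^{D+1}}{(D+1)!}\sum_\sigma|\det(q_0,\dots,q_D)|+O(T^D).$$
As $c\ne0$, this is a contradiction. So $\gamma\ne0$, and the support of $\Phi$
is $U$.
\end{proof}

\subsection{Structure of $S$}\label{subsec:S}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound $D<2K$ was obtained in Lemma~\ref{lem:syz}. Let $u$ have degree $m$, and
write it as in Lemma~\ref{lem:decomp}. Comparing degrees gives $\alpha-\beta=m-h$.
Hence
$$u\in(m+\beta)A-\beta A,\qquad\text{where}\quad 2\beta=\|u-z\|-(m-h).$$
If $u\in Q_m$, then $\|u-z\|\le m+h$. So $\beta\le h$, and (i) follows. If
$\pi(u)-hP\subset(m-h)P$, then $u$ does have degree $m$, and $\pi(u-z)\in(m-h)P$.
So $\|u-z\|\le m-h$ and $\beta=0$, which proves (ii).
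\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modp}]
The subgroup $\psi(Q_0)$ is either $\zp$ or trivial. In the first case,
Theorem~\ref{thm:main}(i) with $m=0$ gives $hS-hS=\zp$.

In the second case $\psi$ factors through $\pi$. Then $s_1+s_2=s_3+s_4$ holds in $S$
if and only if $\pi[s_1]+\pi[s_2]=\pi[s_3]+\pi[s_4]$. So $S$ is Freiman isomorphic to
the subset $\pi(A)$ of the lattice $\pi(U)$. A homomorphism from this lattice to
$\Z$ which is injective on the finite set $\pi(2A)$ shows that $S$ is rectifiable.

Finally, if $D=0$, then Theorem~\ref{thm:main}(ii) gives $hA=Q_h$. The image of this
set under $\psi$ is a coset of the group generated by $S-S$, which is $\zp$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:int} and~\ref{cor:freiman}]
In Corollary~\ref{cor:int}, the map $(\deg,\psi):U\to\Z^2$ is onto and $U$ has rank
$2$. We may therefore identify this map with $\pi$, and then $P=\{1\}\times[0,\ell]$.
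The point $(m,j)$ satisfies the condition of Theorem~\ref{thm:main}(ii) exactly when
$h\ell\le j\le(m-h)\ell$.

For Corollary~\ref{cor:freiman}, take $Q=\psi(Q_1)$. The elements of degree $0$ form
a group isomorphic to $Q_0\oplus\Z^D$. So $Q$ is a convex coset progression of
dimension $D$, and Theorem~\ref{thm:main}(i) with $m=1$ gives the result.
\end{proof}

{\bf Numerical values:} We have proved Theorem~\ref{thm:main} with $h<6K+4$. The
example in $(\Z/2\Z)^k$ shows that in part (ii) the coefficient $6$ cannot be
replaced by a number smaller than $2$. We do not know its best value.

Linear growth is also needed in Theorem~\ref{thm:modp}, even for arbitrarily large
sets. Fix $k\ge2$, let $p$ be a large prime, and put $a_j=\lceil p/2^j\rceil$.
Consider
$$S=\{0,1,\dots,a_k\}\cup\{a_1,\dots,a_{k-1}\}\subset\zp,$$
which satisfies $|2S|\le(k+2)|S|$. Let $\varphi:S\to\Z$ be a Freiman homomorphism
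with $\varphi(0)=0$ and $\varphi(1)=t$. Then $\varphi(j)=tj$ for $0\le j\le a_k$.
The relations $2a_j\in a_{j-1}+\{0,1\}$ give $\varphi(a_j)=ta_j$ for all
$1\le j\le k$. Now $2a_1=p+1$, so the relation $a_1+a_1=0+1$ in $\zp$ forces $t=0$.
Thus $S$ is not rectifiable. On the other hand, for $m=\lfloor k/10\rfloor$ we have
$$|mS-mS|\le(2ma_k+1)\binom{m+k}{m}^2\le(2ma_k+1)\,30^{k/5}.$$
Since $30^{1/5}<2$, this is less than $p$ when $k$ is large and $p$ is large in terms
of $k$.

\end{document}
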